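\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On Domination Exponents for Five-Variable Equations and Odd Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruzsa's genus problem asks, in particular, for subsets of $[N]$ of size
$N^{1/2-o(1)}$ with only trivial solutions to $x+y+z=2u+v$. We study the
counting form of this problem, in which a set $A$ may have $|A|^{2+o(1)}$
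solutions, about as many as there are trivial ones. For every invariant
equation in five variables we construct such sets of size $N^{13/31-o(1)}$.
Consequently, sets of density $\alpha$ can have as few as
$\alpha^{49/9-o(1)}N^4$ solutions, whereas in genus two they always have
$\Omega(\alpha^6N^4)$. The construction combines Behrend's sphere with the
octonionic Hopf map. We also show that the Sidorenko gap of the $r$-uniform
loose heptagon is at least $2/(10r-13)$. The optimal exponents remain open in
both problems.
\end{abstract}

\maketitle

\section{Introduction}

A linear equation
\begin{equation}\label{eq:L}
L:\qquad \lambda_1a_1+\dots+\lambda_5a_5=0
\end{equation}
with non-zero integer coefficients is \emph{invariant} if
$\lambda_1+\dots+\lambda_5=0$. All equations in this paper are of this form.
For a finite subset $A$ of an abelian group, we let $S_L(A)$ be the number of
solutions of $L$ in $A^5$. A solution is \emph{trivial} if, for each value
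that it takes, the coefficients of the variables with that value add up to
zero. The \emph{genus} of $L$ is the largest number of distinct values in a
trivial solution. In five variables it is one or two, and a typical equation
of genus two is
\[
x+y+z=2u+v,
\]
with trivial solutions such as $x=y=u$, $z=v$.

Ruzsa \cite{Ru93} proved that a subset of $[N]=\{1,\dots,N\}$ with only
trivial solutions to an equation of genus $g$ has size $O(N^{1/g})$, and asked
whether the size $N^{1/g-o(1)}$ can always be reached. Sidon sets give a
positive answer for $x+y=u+v$, and Behrend's construction \cite{Beh} gives one
for $x+y=2u$. Avoiding $x+y+z=2u+v$ requires both properties at once: setting
$z=v$ gives Behrend's equation, and setting $z=u$ gives the Sidon equation. The
difficulty of combining the two was brought out by Conlon, Fox, Sudakov and
Zhao \cite{CFSZ}, who showed that large Sidon sets contain solutions to many
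equations in five variables.

A natural relaxation is to count solutions instead of forbidding them. In
genus two, every set has $S_L(A)\ge |A|^2$, and a set with only trivial
solutions has $S_L(A)=O(|A|^2)$. We therefore ask how large $A\subseteq[N]$
can be if
\begin{equation}\label{eq:diagonal}
S_L(A)\le |A|^{2+o(1)}.
\end{equation}
The size cannot exceed $N^{1/2+o(1)}$ (Lemma~\ref{lem:upper}), and random sets
reach $N^{1/3}$. In $\mathbb{F}_p^n$, the spaces of symmetric matrices of rank
distance four constructed by Schmidt \cite{Sch} lead to the exponent $2/5$. We
know of no earlier construction that passes $2/5$ for a general equation $L$.

This question is closely tied to the \emph{domination exponent} $c(L)$ of
Definition~\ref{def:c}. Informally, $c(L)$ is the least $c$ such that sets of
density $\alpha$ always have $\Omega(\alpha^cN^4)$ solutions. It is an
arithmetic analogue of the density domination exponent of graphs \cite{Sto}.

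The corresponding problem for graphs has been studied more. Gishboliner,
Shapira and Wigderson \cite{GSW} proved that an $n$-vertex graph that is
$\alpha$-far from being triangle-free has $\mathrm{poly}(\alpha)\,n^5$
pentagons. Mubayi and Solymosi \cite{MS} obtained the exponent $6$; see also
Gir\~ao, Hurley, Illingworth and Michel \cite{GHIM}, who explore the
correspondence with linear equations. The recent preprint \cite{Pen} gives
graphs with few pentagons by filling the lines of a generalized hexagon with
Ruzsa--Szemer\'edi triple systems. Those graphs are not defined by sets of
integers, so they do not bound $c(L)$.

For hypergraphs, Nie and Spiro \cite{NS} introduced the \emph{Sidorenko gap}
$s(F)$ and posed the problem of bounding it. For the loose odd cycles
$C^r_{2\ell+1}$ the gap is positive by a theorem of Conlon, Lee and Sidorenko
\cite{CLS}, and it equals $1/(r-2)$ when $\ell=1$ \cite{NS}. For $\ell\ge2$,
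Deng, Han, Nie and Spiro \cite{DHNS} proved an upper bound. They also proved
the lower bound $1/((r-1)\ell-1)$ under the unproved assumption that there are
$r$-graphs of girth $2\ell+2$ with $n^{1+1/\ell-o(1)}$ edges.

\subsection{Our Results}

Our main result, Theorem~\ref{thm:main}, states that for every invariant
equation in five variables there are sets $A\subseteq[N]$ satisfying
\eqref{eq:diagonal} with
\[
|A|\ge N^{13/31-o(1)},\qquad \tfrac{13}{31}=0.419\ldots.
\]
In Corollary~\ref{cor:c} we deduce that every such equation of genus two has
\[
\frac{49}{9}\le c(L)\le 6.
\]
The upper bound is the argument of \cite{MS} written for equations. The lower
bound is new.

The heart of the proof is in Section~\ref{sec:hopf}. Behrend's construction
rests on the inequality $\sum_i\lambda_i|z_i|^2\ge0$, which follows from
$\sum_i\lambda_iz_i=0$ when only one coefficient is negative. It fails when two
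are negative. We show that in $\RR^{16}$ it is restored by only nine additional
equations, which come from the Hopf map, and that the case of equality is very
restrictive. In Section~\ref{sec:integers} we take many copies of $\RR^{16}$,
let them share a single sphere coordinate, and transfer the result to the
integers.

Section~\ref{sec:heptagon} is independent of the rest. There we adapt the
method of \cite{Pen} to generalized octagons and prove, without any
assumption, that $s(C_7^r)\ge 2/(10r-13)$ for all $r\ge3$.

These results are partial. We neither settle Ruzsa's problem nor reach the
exponent $1/2$ in its counting form, and we claim no new bound for pentagons in
graphs. Section~\ref{sec:open} lists what remains.

\section{Preliminaries and some general results}\label{sec:prelims}

\subsection{General facts about solution counts}

\begin{definition}\label{def:c}
The \emph{domination exponent} $c(L)$ is the infimum of all $c$ for which there
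is a constant $\kappa>0$ such that
\begin{equation}\label{eq:c}
S_L(A)\ge \kappa\,(|A|/N)^c\,N^4
\qquad\text{for all } N \text{ and all non-empty } A\subseteq[N].
\end{equation}
If there is no such $c$, we put $c(L)=\infty$.
\end{definition}

\begin{lemma}[cf.\ \cite{MS}]\label{lem:upper}
Let $L$ have genus two, and let $\Lambda=\sum_i|\lambda_i|$. Then
$S_L(A)\ge |A|^6/(\Lambda N)^2$ for all $A\subseteq[N]$. In particular,
$c(L)\le6$.
\end{lemma}

\begin{proof}
We may assume that $\lambda_1+\lambda_2+\lambda_3=0$ and
$\lambda_4=-\lambda_5$. Consider the bipartite graph with parts
$U=\lambda_4A+\lambda_1A$ and $W=\lambda_4A-\lambda_3A$ that has an edge
\[
(\lambda_4d+\lambda_1a,\ \lambda_4d-\lambda_3a)
\]
for each $(d,a)\in A^2$. The endpoints of this edge differ by $\lambda_2a$, so
the edge set $E$ has size $|A|^2$. Both parts have size at most $\Lambda N$.

Take three edges $(u,w')$, $(u,w)$, $(u',w)$, not necessarily distinct, and let
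them come from $(a_4,a_1)$, $(d,a_2)$, $(a_5,a_3)$ respectively. Then
\[
u=\lambda_4a_4+\lambda_1a_1,\qquad w-u=\lambda_2a_2,\qquad
w=\lambda_4a_5-\lambda_3a_3.
\]
Hence $(a_1,\dots,a_5)$ solves $L$, and this solution determines the three
edges. By H\"older's inequality,
\[
|E|^3\le \sum_{(u,w)\in E}\deg(u)\deg(w)\cdot
\sum_{(u,w)\in E}\frac1{\deg(u)}\cdot\sum_{(u,w)\in E}\frac1{\deg(w)}
\le S_L(A)\,|U|\,|W|.\qedhere
\]
\end{proof}

\subsection{Octonions and their lines}

We identify the octonions $\OO$ with $\RR^8$ in the standard way, so that
$\ZZ^8$ is closed under multiplication and conjugation. We write $|\cdot|$ for
the Euclidean norm and $\|\cdot\|$ for the maximum norm. The only properties of
$\OO$ that we need are bilinearity and the identities
\begin{equation}\label{eq:oct}
|xy|=|x|\,|y|,\qquad \ip{xy}{u}=\ip{y}{\bar xu},\qquad x(\bar xu)=|x|^2u;
\end{equation}
see, e.g., \cite{Baez}. The \emph{Hopf map} $h:\RR^{16}\to\RR^9$ is given, in
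the normalization that suits us, by
\[
h(x,u)=\bigl(\bar xu,\ |x|^2-|u|^2\bigr),\qquad x,u\in\OO.
\]
It maps $\ZZ^{16}$ into $\ZZ^9$.

An \emph{octonionic line} is one of the $8$-dimensional real subspaces
\[
\ell_\beta=\{(y,y\beta):y\in\OO\}\quad(\beta\in\OO),\qquad
\ell_\infty=\{(0,y):y\in\OO\}
\]
of $\RR^{16}$. By \eqref{eq:oct}, every non-zero vector lies on exactly one
octonionic line. We call vectors \emph{aligned} if they lie on a common
octonionic line. For $X\ge2$, let
\[
B(X)=\{z\in\ZZ^{16}:\|z\|\le X\}.
\]

\begin{lemma}\label{lem:pairs}
There are $O(X^{16}\log X)$ aligned pairs in $B(X)^2$.
\end{lemma}

\begin{proof}
It suffices to consider lines $\ell$ that contain a non-zero point of $B(X)$.
Let $\rho(\ell)\in[1,X]$ be the least maximum norm of a non-zero integer point
of $\ell$. The points of $\ell\cap B(X)$ are $\rho(\ell)$-separated, and they
lie in a ball of radius $X$ in an $8$-dimensional normed space. Comparing
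volumes in that space gives
\[
|\ell\cap B(X)|\le (3X/\rho(\ell))^8.
\]
A non-zero vector determines its line, so $O(R^{16})$ lines have
$R\le\rho(\ell)<2R$. Together they contain
$O(R^{16}(X/R)^{16})=O(X^{16})$ pairs. Now sum over the powers of two $R\le X$.
\end{proof}

\begin{lemma}\label{lem:sphere}
For every octonionic line $\ell$ and every real $\nu$, there are $O(X^6)$
points $v\in\ell\cap B(X)$ with $|v|^2=\nu$. The implied constant is absolute.
\end{lemma}

\begin{proof}
If $v=(y,y\beta)$, then $|v|^2=(1+|\beta|^2)|y|^2$. If $v=(0,y)$, then
$|v|^2=|y|^2$. In both cases $v$ is determined by a vector $y\in\ZZ^8$ with a
prescribed value of $|y|^2\le 8X^2$. By Jacobi's eight-square formula, an
integer $n\ge1$ has at most $16\sum_{d\mid n}d^3=O(n^3)$ representations as a
sum of eight squares.
\end{proof}

\section{A convexity inequality for the Hopf map}\label{sec:hopf}

Multiplying \eqref{eq:L} by $-1$ if necessary, we assume from now on that at
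most two of the coefficients $\lambda_i$ are negative.

\begin{theorem}\label{thm:convex}
Let $z_1,\dots,z_5\in\RR^{16}$ satisfy
\begin{equation}\label{eq:system}
\sum_i\lambda_iz_i=0,\qquad \sum_i\lambda_ih(z_i)=0.
\end{equation}
Then $\sum_i\lambda_i|z_i|^2\ge0$. If equality holds, then all the differences
$z_i-z_j$ are aligned.
\end{theorem}

\begin{proof}
Write $z_i=(x_i,u_i)$. The hypothesis says that
\[
\sum_i\lambda_ix_i=\sum_i\lambda_iu_i=\sum_i\lambda_i\bar x_iu_i=0,\qquad
\sum_i\lambda_i|x_i|^2=\sum_i\lambda_i|u_i|^2=:\nu.
\]
Thus $\sum_i\lambda_i|z_i|^2=2\nu$.

Consider the quadratic form $q(w)=\sum_i\lambda_i|w_i|^2$ on the
$40$-dimensional space $\OO^5$. It is positive definite on a subspace of
dimension at least $24$. Hence every subspace on which $q\le0$ has dimension at
most $16$. Define a linear map $T$ from the $17$-dimensional space
$\OO\times\OO\times\RR$ to $\OO^5$ by
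\[
T(\alpha,\beta,t)=(\alpha+x_i\beta+tu_i)_{i=1}^5.
\]
Using \eqref{eq:oct} and $\sum_i\lambda_i=0$, we get
\begin{align*}
q(T(\alpha,\beta,t))
&=|\alpha|^2\sum_i\lambda_i
+2\Big\langle\alpha,\sum_i\lambda_i(x_i\beta+tu_i)\Big\rangle
+2t\Big\langle\beta,\sum_i\lambda_i\bar x_iu_i\Big\rangle
+\nu|\beta|^2+\nu t^2\\
&=\nu\,(|\beta|^2+t^2).
\end{align*}

Suppose that $\nu\le0$. Then $q\le0$ on the image of $T$, so $T$ has a
non-zero kernel vector $(\alpha,\beta,t)$. Here $(\beta,t)\ne(0,0)$, since
otherwise $\alpha=0$ as well. The formula above now gives
$\nu(|\beta|^2+t^2)=q(0)=0$, so $\nu=0$. This proves the inequality.

When $\nu=0$, the same kernel vector satisfies
\[
(x_i-x_j)\beta+t(u_i-u_j)=0\qquad\text{for all } i,j.
\]
If $t\ne0$, all the differences $z_i-z_j$ lie on $\ell_{-\beta/t}$. If $t=0$,
then $\beta\neq0$, so $x_i=x_j$ for all $i,j$ and the differences lie on
$\ell_\infty$.
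\end{proof}

Next we count the integer points for which equality holds. The system
\eqref{eq:system} has $80$ unknowns of size $X$, with $16$ linear and $9$
quadratic equations, so its expected number of solutions is
$X^{80-16-18}=X^{46}$. The one further equation saves almost a factor $X^8$.

\begin{lemma}\label{lem:block}
The number of tuples $(z_1,\dots,z_5)\in B(X)^5$ that satisfy
\eqref{eq:system} and $\sum_i\lambda_i|z_i|^2=0$ is $O_L(X^{38}\log X)$.
\end{lemma}

\begin{proof}
There are $O(X^{16})$ choices for $z_5$. Put $w_i=z_i-z_5$ for $i\le4$. These
vectors are aligned by Theorem~\ref{thm:convex}. Since $\sum_i\lambda_i=0$ and
$\sum_i\lambda_iz_i=0$, they satisfy
\[
\sum_{i\le4}\lambda_iw_i=0,\qquad \sum_{i\le4}\lambda_i|w_i|^2=0.
\]
The first equation determines $w_4$, and turns the second into
\[
\sum_{i\le3}\lambda_i|w_i|^2
+\frac1{\lambda_4}\Big|\sum_{i\le3}\lambda_iw_i\Big|^2=0.
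\]
The underlying ternary quadratic form is rational, and it is non-zero because
its mixed coefficients are non-zero. Diagonalizing it, we rewrite the equation
as
\[
b_1|v_1|^2+b_2|v_2|^2+b_3|v_3|^2=0,\qquad b_3\ne0,
\]
where $(v_1,v_2,v_3)$ is obtained from $(w_1,w_2,w_3)$ by a non-singular
integer $3\times3$ matrix. This matrix and the $b_i$ depend only on $L$. The
vectors $v_i$ are aligned and lie in $B(CX)$ for some $C=C(L)$.

By Lemma~\ref{lem:pairs}, there are $O(X^{16}\log X)$ choices for $(v_1,v_2)$,
and each choice determines $|v_3|^2$. If $v_1=v_2=0$, then $v_3=0$. Otherwise
the line containing $v_3$ is also determined, and Lemma~\ref{lem:sphere} leaves
$O(X^6)$ choices for $v_3$. The total is $O(X^{16+16+6}\log X)$.
\end{proof}

\section{Domination exponents for five-variable equations}\label{sec:integers}

\subsection{The construction in a lattice}

Fix an integer $k\ge3$. In this section, implied constants may depend on $k$
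and $L$, and $X$ is large. Let $m=25k+1$, and define
$\Phi:B(X)^k\to\ZZ^m$ by
\[
\Phi(z^1,\dots,z^k)=\Big(z^1,\dots,z^k,\ h(z^1),\dots,h(z^k),\
\sum_{j=1}^k|z^j|^2\Big).
\]
This map is injective, so its image $\cA$ has size $\Theta(X^{16k})$. The
points of $\cA$ have $16k$ coordinates of size $O(X)$ and $9k+1$ coordinates of
size $O(X^2)$. Hence there is a box $D\subseteq\ZZ^m$ with
\begin{equation}\label{eq:box}
|D|=O(X^{34k+2}),\qquad \|w\|=O(X^2)\ \text{ for all } w\in D,
\end{equation}
that contains $\cA$, $\cA-\cA$ and $\lambda_1\cA+\dots+\lambda_5\cA$.

The \emph{dimension} of a solution of $L$ in $\cA$ is the dimension of the real
affine span of its five points. It is at most $3$, because $L$ is itself an
affine dependence.

\begin{lemma}\label{lem:lattice}
The set $\cA$ has $O(X^{38k+1})$ solutions of $L$. Of these, $O(X^{32k+9})$
have dimension at most $2$.
\end{lemma}

\begin{proof}
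Let $a_i=\Phi(z_i^1,\dots,z_i^k)$, $1\le i\le5$, form a solution. For each $j$,
the tuple $(z_1^j,\dots,z_5^j)$ satisfies \eqref{eq:system}, so
$\sum_i\lambda_i|z_i^j|^2\ge0$ by Theorem~\ref{thm:convex}. The last coordinate
of $\Phi$ shows that these $k$ non-negative numbers add up to zero. Hence they
all vanish. Applying Lemma~\ref{lem:block} to each $j$, we find
$O(X^{38k}\log^kX)$ solutions in all.

Now suppose that the dimension is at most $2$. Then three of the five points,
say $a_1,a_2,a_3$, already span the whole affine span. For each $j$, the
vectors $z_2^j-z_1^j$ and $z_3^j-z_1^j$ are aligned by
Theorem~\ref{thm:convex}. By Lemma~\ref{lem:pairs}, there are therefore
$O(X^{32k}\log^kX)$ choices for $(a_1,a_2,a_3)$. An affine subspace of
dimension at most $2$ projects injectively onto some two coordinates, so it
contains $O(X^4)$ points of $D$. This leaves $O(X^8)$ choices for $(a_4,a_5)$.
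\end{proof}

\subsection{Passing to the integers}

The set $\cA$ still has many more than $|\cA|^2$ solutions. Intersecting it
with a random coset of a sublattice reduces the number of three-dimensional
solutions much faster than it reduces $|\cA|^2$, and it also shrinks the box.
After that we map to a cyclic group, as in Ruzsa's modelling lemma
\cite{Ru92}.

\begin{theorem}\label{thm:main}
Let $L$ be an invariant equation in five variables, and let $\eps>0$. For all
sufficiently large $N$, there is a set $A\subseteq[N]$ with
\[
|A|\ge N^{13/31-\eps}\qquad\text{and}\qquad S_L(A)\le|A|^{2+\eps}.
\]
\end{theorem}

\begin{proof}
Choose a prime $p$ with $X^{3k}\le p\le 4X^{3k}$. Let
$\psi:\ZZ^m\to\ZZ/p\ZZ$ be a uniformly random homomorphism, and let
$\theta\in\ZZ/p\ZZ$ be uniform and independent of $\psi$. Put
\[
\cA'=\{a\in\cA:\psi(a)=\theta\},\qquad D'=\{w\in D:\psi(w)=0\}.
\]
Since $L$ is invariant, $D'$ contains both $\cA'-\cA'$ and
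$\lambda_1\cA'+\dots+\lambda_5\cA'$.

Take $d+1\le4$ affinely independent points of $\cA$. The matrix of their
differences from one of them has a non-zero $d\times d$ minor. By
\eqref{eq:box} this minor has size $O(X^6)$, which is less than $p$. So the
points remain affinely independent modulo $p$, and they all lie in $\cA'$ with
probability $p^{-d-1}$.

In particular, $|\cA'|$ has mean $|\cA|/p=\Theta(X^{13k})$, and its variance is
at most its mean. Separating the solutions of dimension $0$, of dimension $1$
or $2$, and of dimension $3$, we obtain from Lemma~\ref{lem:lattice} that
\[
\mathbb{E}\,S_L(\cA')
=O\Big(\frac{X^{16k}}{p}+\frac{X^{32k+9}}{p^2}+\frac{X^{38k+1}}{p^4}\Big)
=O(X^{26k+9}).
\]
A non-zero point of $D$ is non-zero modulo $p$, so
$\mathbb{E}\,|D'|\le1+|D|/p=O(X^{31k+2})$. By the inequalities of Chebyshev and
Markov, we can fix $\psi$ and $\theta$ so that, for some $C=C(k,L)\ge1$,
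\begin{equation}\label{eq:thin}
|\cA'|\ge X^{13k}/C,\qquad S_L(\cA')\le CX^{26k+9},\qquad |D'|\le CX^{31k+2}.
\end{equation}

Next choose a prime $P$ with $CX^{31k+2}<P\le4CX^{31k+2}$. A uniformly random
homomorphism $\varphi:\ZZ^m\to\ZZ/P\ZZ$ vanishes at a given non-zero point of
$D'$ with probability $1/P$. Since $|D'|<P$, some $\varphi$ vanishes at none of
these points. This $\varphi$ is injective on $\cA'$. Moreover, if
$a_1,\dots,a_5\in\cA'$ satisfy $\sum_i\lambda_i\varphi(a_i)=0$, then
$\sum_i\lambda_ia_i=0$. Let $A\subseteq[P]$ be the set of representatives of
$\varphi(\cA')$. Then $|A|=|\cA'|$ and $S_L(A)\le S_L(\cA')$.

Given $N$, we take $X=(N/4C)^{1/(31k+2)}$, so that $P\le N$. By
\eqref{eq:thin},
\[
|A|=\Omega\big(N^{13k/(31k+2)}\big),\qquad
S_L(A)=O\big(|A|^{2+9/(13k)}\big).
\]
Choosing $k$ large in terms of $\eps$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:c}
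Every invariant equation $L$ in five variables has $c(L)\ge49/9$. If $L$ has
genus two, then $49/9\le c(L)\le6$.
\end{corollary}

\begin{proof}
The upper bound is Lemma~\ref{lem:upper}. For the lower bound, suppose that
\eqref{eq:c} holds. It then holds for every larger exponent, so we may assume
that $c\ge3$. For $\eps<1$, the sets of Theorem~\ref{thm:main} satisfy
\[
N^{c-4}\ge\kappa\,|A|^{c-2-\eps}\ge\kappa\,N^{(13/31-\eps)(c-2-\eps)}.
\]
Letting $N\to\infty$ and then $\eps\to0$ gives $c-4\ge\frac{13}{31}(c-2)$, that
is, $c\ge49/9$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} bounds the number of solutions modulo $P$.
We may therefore extend $A$ periodically. This gives arbitrarily small
\emph{fixed} densities $\alpha$ such that, for all large $N$, some subset of
$[N]$ of density at least $\alpha$ has at most $\alpha^{49/9-\eps}N^4$
solutions.
\end{remark}

\begin{remark}\label{rem:hurwitz}
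The same argument works for a real normed division algebra of dimension
$e\in\{2,4,8\}$, with $p$ of order $X^{(e-2)k/2}$ and with no thinning when
$e=2$. It gives the exponent $(3e+2)/(7e+6)$. The complex numbers thus give
$2/5$, the quaternions $7/17$, and the octonions $13/31$. By Hurwitz's theorem,
there is no larger such algebra.
\end{remark}

\section{A further computation: loose heptagons}\label{sec:heptagon}

For $r$-graphs $F$ and $H$, let $t(F,H)=\hom(F,H)/v(H)^{v(F)}$, and let $K_r^r$
be a single edge. Following \cite{NS}, the Sidorenko gap of $F$ is
\[
s(F)=\sup\big\{s:\ t(F,H)=t(K_r^r,H)^{e(F)+s}>0\text{ for some }H\big\}.
\]
The loose cycle $C_7^r$ is obtained from the graph $C_7$ by adding $r-2$ new
vertices to each edge. For this cycle, the upper bound in \cite{DHNS} is
$11/(7r-10)$ and the conditional lower bound is $1/(3r-4)$.

The \emph{shadow} of an $r$-graph is the graph of all pairs that lie in an
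edge. The $r$-graph is \emph{linear} if no pair lies in two edges. We use two
known facts.
\begin{enumerate}
\item For fixed $r\ge3$, there is a linear $r$-graph on $n$ vertices with
$n^{2-o(1)}$ edges in which every triangle of the shadow lies inside an edge
(\cite{RSz,EFR}; see also \cite[Section 3]{NS}).
\item For every odd power $q$ of $2$, there is a generalized octagon of order
$(q,q^2)$ \cite{VM}. It has $(q+1)(q^3+1)(q^6+1)$ points, each line has $q+1$
points, each point is on $q^2+1$ lines, and the incidence graph has girth $16$.
\end{enumerate}
The idea of placing (1) on the lines of a generalized polygon comes from
\cite{Pen}, where it is applied to hexagons.

\begin{theorem}\label{thm:heptagon}
For every $r\ge3$, we have $s(C_7^r)\ge\dfrac{2}{10r-13}$.
\end{theorem}

\begin{proof}
Let $J$ be the $r$-graph from (1) on $q+1$ vertices. Place a copy of $J$ on
every line of the octagon, and let $H$ be the union of these copies. Then $H$
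is linear, with $\Theta(q^{10})$ vertices and $q^{13-o(1)}$ edges. Let $G$ be
its shadow.

A closed walk of length $7$ in $G$ gives a closed walk of length $14$ in the
incidence graph, and by the girth condition the latter traces out a tree.
Partition the seven steps according to the line that contains them. In a tree,
a walk can return to a line only through the point at which it left. So the
steps in each class, taken in order, form a closed walk in one copy of the
shadow of $J$. In particular, each class has at least two steps.

In the shadow of $J$, the number of closed walks of length $j$ from a given
vertex is at most $q^{j-1}$. For $j=3$ it is at most $(r-2)q$, by (1). Now fix
the starting point and the partition, and choose the classes in the order of
their first steps. Each class starts at a point that is already known. Including
the choice of its line, a class of size $j$ can be chosen in $O(q^3)$ ways if
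$j\in\{2,3\}$, and in $O(q^{j+1})$ ways if $j\ge4$. The possible class sizes
$7$, $5+2$, $4+3$ and $3+2+2$ therefore contribute $O(q^8)$, $O(q^9)$, $O(q^8)$
and $O(q^9)$ respectively. Hence $\hom(C_7,G)=O(q^{19})$.

Since $H$ is linear, $\hom(C_7^r,H)=((r-2)!)^7\hom(C_7,G)$. This number is
positive because $G$ contains a triangle. Thus
\[
0<t(C_7^r,H)=O\big(q^{19-70(r-1)}\big),\qquad t(K_r^r,H)=q^{13-10r-o(1)}.
\]
Letting $q\to\infty$, we obtain
\[
7+s(C_7^r)\ge\frac{70r-89}{10r-13}=7+\frac2{10r-13}.\qedhere
\]
\end{proof}

\section{Open questions}\label{sec:open}

\subsection{Equations}

A positive answer to Ruzsa's question for an equation $L$ of genus two would
show that Lemma~\ref{lem:upper} has the right exponent.

\begin{problem}
Determine $c(L)$ for $x+y+z=2u+v$. Is it smaller than $6$?
\end{problem}

The exponent in Remark~\ref{rem:hurwitz} tends to $3/7$ as $e\to\infty$. Even
larger division algebras, if they existed, would therefore not give $1/2$.

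\begin{problem}
Does every invariant equation in five variables admit sets
$A\subseteq[N]$ of size $N^{3/7-o(1)}$ that satisfy \eqref{eq:diagonal}?
\end{problem}

\subsection{Cycles}

Finite thick generalized polygons do not exist beyond octagons, so the method
of Section~\ref{sec:heptagon} stops at length seven.

\begin{problem}
Determine $s(C^r_{2\ell+1})$ for some $\ell\ge2$.
\end{problem}

\end{document}
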